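\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,a4wide}

\newtheorem{prop}{Proposition}[subsection]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{coro}[prop]{Corollary}
\newcommand{\rmk}{\smallskip\noindent{\sc Remark: }}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\tube}[1]{\mathopen{]}#1\mathclose{[}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\conv}{\mathrm{conv}}
\DeclareMathOperator{\dlog}{dlog}

\title{Rigid Chern classes and the projective line}
\author{Claude}
\date{Autonomous unpublished manuscript}

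\begin{document}
\maketitle
\tableofcontents

\section*{Introduction}

Berthelot's rigid cohomology \cite{B2} is defined for every separated scheme
of finite type over a field of characteristic $p$. Petrequin \cite{P} equipped
it with Chern classes, first on proper varieties and then on an arbitrary
variety $X$ by restriction from a compactification. His main theorem
\cite[Th\'eor\`eme 4.2.1]{P} justifies the second step: if an invertible sheaf
on $X$ has extensions $\cL_1$, $\cL_2$ to two compactifications
$j_l:X\hookrightarrow\ov X_l$, then
\[
j_1^*c_1(\cL_1)=j_2^*c_1(\cL_2)\quad\text{in }H^2_\rig(X/K).
\]
We give a short proof of this theorem, with no restriction on $X$ or on the
ground field. All it uses about rigid cohomology is that it is a well-defined
functor.

\medskip

The first section fixes notation. The second recalls the cocycle that defines
$c_1$ on a proper variety, and checks its functoriality. This cocycle is
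Petrequin's, and has its origin in \cite{BI}.

\medskip

The third section contains the proof (Theorem \ref{main}). The sheaves $\cL_1$
and $\cL_2$ give two sections of the bundle $\PP(\cL_1\oplus\cL_2)$ on
$\ov X_1\times\ov X_2$. Over $X$, these become the sections $0$ and $\infty$ of
$X\times\PP^1$. Those two sections have the same effect on cohomology, because
an automorphism of $\PP^1_K$ moves $0$ and $\infty$ into a single residue disc
(Lemma \ref{line}).

By comparison, the proof in \cite{P} blows up the boundary, clears the
denominators in a trivialization, lifts it, and constructs strict
neighbourhoods on which the required inverses and logarithms converge. None of
these steps is needed here. Later constructions of Chern classes on smooth
varieties go through motives \cite{CD} or the overconvergent de Rham--Witt
complex \cite{E}. One can also avoid compactifications by passing to the
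overconvergent site \cite{LS2} or the arithmetic de Rham stack \cite{Q}, at the
cost of their foundations and of a comparison with Berthelot's definition.

Joining two bundles through the multiples of the graph of a map is the idea of
MacPherson's graph construction \cite{BFM}. The statement of Lemma \ref{line}
is also familiar. It follows from homotopy invariance (see \cite{Q}) or, as in
\cite{AS}, from a projective bundle formula, which in \cite{P} comes after the
main theorem when the base is open. What we believe to be new is the direct
proof of the lemma, which computes no cohomology group, and its use for
Petrequin's theorem.

\medskip

The fourth section is not needed for the main theorem. It recovers the higher
classes, their additivity and the action of Frobenius by classical arguments.
The crystalline cohomology of level $m$ and the flattening theorem, which
\cite{P} uses for this purpose, do not appear.

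\section{Preliminaries and notation}

Let $\cV$ be a complete discrete valuation ring, with fraction field $K$ of
characteristic $0$ and residue field $k$ of characteristic $p>0$. Varieties are
separated $k$-schemes of finite type. Formal schemes are separated and
topologically of finite type over $\cV$. The bundle $\PP(\cE)$ classifies
invertible quotients of $\cE$, and $\PP^n_K$ denotes rigid analytic projective
space.

Since we do not assume that our varieties embed in smooth formal schemes, we
use the \v{C}ech form of Berthelot's definition. An \emph{embedding system} for
a variety $T$ is a finite open covering $(U_a)$, with nerve
$T_n=\coprod U_{a_0}\cap\dots\cap U_{a_n}$, together with a closed immersion
$T_\bullet\hookrightarrow\cY_\bullet$ into a simplicial formal scheme with
smooth terms. For example, take the $U_a$ affine, embed $T_0$ in a formal
affine space $\cY_0$, and put $\cY_n=\cY_0^{n+1}$. The points of the generic
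fibres that specialize into $T_\bullet$ form a simplicial rigid space, the
\emph{tube} $\tube{T_\bullet}$.

Let $j:X\hookrightarrow T$ be an open immersion, and let $Z_n\subset T_n$ be
the inverse image of $T-X$. A \emph{strict neighbourhood} is an admissible open
$\alpha_V:V\hookrightarrow\tube{T_n}$ such that $V$ and $\tube{Z_n}$ form an
admissible covering of $\tube{T_n}$. One puts
$j^\dag=\varinjlim_V\alpha_{V*}\alpha_V^*$. Thus $j^\dag$ depends only on the
pair of rigid spaces $(\tube{T_n},\tube{Z_n})$. Given a second set of such
data, any analytic morphism $g:\tube{T'_\bullet}\to\tube{T_\bullet}$ with
$g^{-1}(\tube{Z_\bullet})\subset\tube{Z'_\bullet}$ pulls strict neighbourhoods
back to strict neighbourhoods. Pull-back of forms therefore gives a map $g^*$
on the hypercohomology of $j^\dag\Omega^\star$, compatible with composition.

We use the following two facts, which make up the definition of rigid
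cohomology as a functor; see \cite[\S1]{B2}, and \cite[\S10]{CT} for the
\v{C}ech form.
\begin{itemize}
\item[(R1)] For $T$ proper, the graded $K$-algebra
\[
H^*_\rig(X/K)=\HH^*(\tube{T_\bullet},j^\dag\Omega^\star)
\]
is independent of $T$ and of the embedding system, up to canonical isomorphism.
It is a contravariant functor of $X$.
\item[(R2)] If $f:X'\to X$ extends to a morphism of compactifications and of
embedding systems, and $g$ is the induced morphism of tubes, then $f^*=g^*$.
\end{itemize}

\rmk These facts are often stated for systems of the form $\cY_0^{n+1}$. This
makes no difference. Every system has a natural map $\cY_n\to\cY_0^{n+1}$,
which induces an isomorphism on cohomology for each $n$ by independence of the
embedding (\cite[\S1]{B2}, \cite[\S6.5]{LS1}).

\section{The case of proper varieties}\label{proper}

\subsection{The first Chern class}

Let $\cL$ be an invertible sheaf on a proper variety $T$. Choose an embedding
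system with all $\cY_n$ affine, and a trivialization of $\cL$ on $T_0$. Let
$u\in\Gamma(T_1,\cO^*)$ be the transition cocycle, and lift it to
$\wt u\in\Gamma(\cY_1,\cO)$. We write $\delta$ for the \v{C}ech differential,
taken multiplicatively on units. The total differential on
$\Gamma(\tube{T_n},\Omega^q)$ is $\Delta=\delta+(-1)^nd$.

By the definition of a tube, a lift to $\cY_n$ of a unit on $T_n$ has absolute
value $1$ on $\tube{T_n}$, and so is invertible there. A quotient $w$ of two
lifts of the same unit satisfies $|w-1|<1$ on $\tube{T_n}$, so the series
$\log w$ defines an analytic function there. This applies to $w=\delta\wt u$,
and we put
\[
c(\wt u)=(\dlog\wt u,\,-\log\delta\wt u)\in
\Gamma(\tube{T_1},\Omega^1)\oplus\Gamma(\tube{T_2},\cO).
\]
Since $d\dlog\wt u=0$, $\delta\dlog\wt u=d(\log\delta\wt u)$ and
$\delta\delta\wt u=1$, this is a $\Delta$-cocycle. Its class in hypercohomology
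is denoted by $c_1(\cL)\in H^2_\rig(T/K)$. When $T$ lies in a smooth formal
scheme and $\cY_\bullet$ is the nerve of an affine covering of that scheme,
this is the definition of \cite[\S2.1]{P}.

\begin{prop}\label{funct}
The class $c_1(\cL)$ depends only on the isomorphism class of $\cL$. For a
morphism $f:T'\to T$ of proper varieties, $f^*c_1(\cL)=c_1(f^*\cL)$. Moreover
$c_1(\cL\otimes\cL')=c_1(\cL)+c_1(\cL')$.
\end{prop}

\begin{proof}
First fix the embedding system. Another trivialization has cocycle
$u'=u\,\delta\theta$, with $\theta$ a unit on $T_0$. Choose lifts $\wt u'$ and
$\wt\theta$. Then $w=\wt u'/(\wt u\,\delta\wt\theta)$ is a quotient of two
lifts of the same unit, and
\[
c(\wt u')-c(\wt u)=(\delta\dlog\wt\theta+\dlog w,\,-\delta\log w)
=\Delta(\dlog\wt\theta,\,-\log w).
\]
So the class depends neither on the trivialization nor on the lift.

Now choose any systems as above for $(T,\cL)$ and for $(T',f^*\cL)$. Then
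\[
T'_n\times_TT_n\hookrightarrow\cY'_n\times\cY_n
\]
is another such system for $(T',f^*\cL)$, and it maps to both. The two cocycles
pull back to cocycles attached to trivializations of $f^*\cL$. These are
cohomologous by the first step, so (R2) gives $f^*c_1(\cL)=c_1(f^*\cL)$. The
case $f=\mathrm{id}$ shows independence of the system. Finally,
$c(\wt u\,\wt v)=c(\wt u)+c(\wt v)$.
\end{proof}

\section{The case of open varieties}

\subsection{Sections of the projective line}

Let $t=x_1/x_0$ be the coordinate on $\PP^1$. For a variety $X$ and
$a\in\PP^1(k)$, let $i_a:X\to X\times\PP^1_k$ be the constant section with
value $a$.

\begin{lemma}\label{line}
For every variety $X$, the maps
$i_0^*,\,i_\infty^*:H^*_\rig(X\times\PP^1_k/K)\to H^*_\rig(X/K)$ are equal.
\end{lemma}

\begin{proof}
Choose a compactification $T$ of $X$ and an embedding system
$T_\bullet\hookrightarrow\cY_\bullet$. For $X\times\PP^1_k$ use the
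compactification $T\times\PP^1_k$ and the system
$T_\bullet\times\PP^1_k\hookrightarrow\cY_\bullet\times\widehat{\PP}^1_\cV$.
The associated pair of tubes is
\[
\bigl(\,\tube{T_\bullet}\times\PP^1_K,\ \tube{Z_\bullet}\times\PP^1_K\,\bigr).
\]
For $z\in\PP^1(K)=\PP^1(\cV)$, let
$s_z:\tube{T_\bullet}\to\tube{T_\bullet}\times\PP^1_K$ be the constant section
with value $z$. It comes from a morphism of embedding systems that extends
$i_{\bar z}$, where $\bar z$ is the reduction of $z$. By (R2),
\[
s_0^*=s_p^*=i_0^*,\qquad s_\infty^*=i_\infty^*.
\]
Let $\mu$ be the identity on $\tube{T_\bullet}$ times the automorphism
$t\mapsto t/(t-p)$ of $\PP^1_K$. It is an automorphism of the above pair of
tubes, so it acts on the hypercohomology of $j^\dag\Omega^\star$. Since
$\mu s_p=s_\infty$ and $\mu s_0=s_0$, we get
\[
i_\infty^*=s_p^*\mu^*=s_0^*\mu^*=i_0^*.\qedhere
\]
\end{proof}

\subsection{The first class}

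The case of open immersions in the next statement is
\cite[Th\'eor\`eme 4.2.1]{P}.

\begin{theo}\label{main}
Let $\cF$ be an invertible sheaf on a variety $X$. For $l=1,2$, let
$j_l:X\to T_l$ be a morphism to a proper variety, and let $\cL_l$ be an
invertible sheaf on $T_l$ with $j_l^*\cL_l\simeq\cF$. Then
\[
j_1^*c_1(\cL_1)=j_2^*c_1(\cL_2)\quad\text{in }H^2_\rig(X/K).
\]
\end{theo}

\begin{proof}
Put $T=T_1\times T_2$ and $f=(j_1,j_2):X\to T$. Let $\cM_l$ be the pull-back of
$\cL_l$ to $T$. The variety $P=\PP(\cM_1\oplus\cM_2)$ is proper, so
$\xi=c_1(\cO_P(1))$ is defined. The projection onto $\cM_l$ gives a section
$\sigma_l:T\to P$ with $\sigma_l^*\cO_P(1)=\cM_l$. By Proposition \ref{funct},
\[
j_l^*c_1(\cL_l)=f^*c_1(\cM_l)=(\sigma_lf)^*\xi.
\]
Identify $f^*(\cM_1\oplus\cM_2)$ with $\cF\oplus\cF$. On $X\times\PP^1_k$, the
quotient
\[
(\cF\oplus\cF)\boxtimes\cO\longrightarrow\cF\boxtimes\cO(1),\qquad
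(v,w)\longmapsto x_0v+x_1w,
\]
defines a morphism $h:X\times\PP^1_k\to P$ with $hi_0=\sigma_1f$ and
$hi_\infty=\sigma_2f$. By Lemma \ref{line},
\[
(\sigma_1f)^*\xi=i_0^*h^*\xi=i_\infty^*h^*\xi=(\sigma_2f)^*\xi.\qedhere
\]
\end{proof}

To define $c_1(\cF)$, it remains to know that extensions exist. For rank one,
the following argument is the remark after \cite[Th\'eor\`eme 4.1.2]{P}.

\begin{lemma}\label{extend}
A locally free sheaf $\cE$ of rank $r$ on a variety $X$ extends to a locally
free sheaf of rank $r$ on some compactification of $X$.
\end{lemma}

\begin{proof}
By Nagata's theorem, $X$ is open in a proper variety $T$. Extend $\cE$ to a
coherent sheaf $\cG$ on $T$ \cite[6.9.8]{EGA}. The Grassmannian of locally free
quotients of rank $r$ of $\cG$ is projective over $T$, and its projection is an
isomorphism over $X$. Its universal quotient extends $\cE$.
\end{proof}

\begin{coro}\label{cone}
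The class $c_1$ extends uniquely from proper varieties to a family of
homomorphisms $\operatorname{Pic}(X)\to H^2_\rig(X/K)$ functorial in the
variety $X$.
\end{coro}

\begin{proof}
Write $\cF\simeq f^*\cL$, with $f:X\to T$ and $T$ proper. We must put
$c_1(\cF)=f^*c_1(\cL)$, and this is well defined by Theorem \ref{main}. For
$g:X'\to X$, computing $c_1(g^*\cF)$ by means of $fg$ gives functoriality. Two
invertible sheaves on $X$ come from a single proper variety, namely a product.
So the formula for tensor products follows from Proposition \ref{funct}.
\end{proof}

\section{The other classes}

\subsection{Cohomology of projective bundles}

For any variety $T$, put
$H^*_\conv(T)=\HH^*(\tube{T_\bullet},\Omega^\star)$. This is convergent
cohomology, which equals $H^*_\rig(T/K)$ when $T$ is proper. It too is
independent of the embedding system and functorial as in (R2), by the same
references. Section \ref{proper} therefore applies unchanged, and gives a
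functorial $c_1$ with values in $H^2_\conv(T)$.

A finite open covering of $T$ induces an admissible covering of
$\tube{T_\bullet}$ \cite[1.1.14]{B1}. Hence $H^*_\conv$ has Mayer--Vietoris
sequences. Also, if $T$ is covered by opens $V_1,\dots,V_r$ and a class $y_a$
vanishes on $V_a$ for each $a$, then
\begin{equation}\label{vanish}
y_1\cdots y_r=0.
\end{equation}
Indeed, $y_a$ lifts to cohomology relative to the tube of $V_a$. The product
then lifts to cohomology relative to the whole space, which is zero.

We need the projective bundle formula only for this theory, where $j^\dag$ does
not occur. Its proof is the usual one, as in \cite[\S2.2]{P}.

\begin{prop}\label{pb}
Let $\cE$ be locally free of rank $r\geq1$ on $T$, and let
$\xi=c_1(\cO_{\PP(\cE)}(1))$. Then $H^*_\conv(\PP(\cE))$ is a free
$H^*_\conv(T)$-module with basis $1,\xi,\dots,\xi^{r-1}$.
\end{prop}

\begin{proof}
By Mayer--Vietoris and induction on the size of an affine covering, we may
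assume that $T$ is affine and $\cE$ is trivial. Let $W$ be the tube of $T$ in a
formal affine space. The tube of $\PP(\cE)$ is $W'=W\times\PP^{r-1}_K$; let
$\pi:W'\to W$ be the projection. The transition functions $x_b/x_a$ of $\cO(1)$
lift to a cocycle, so $\xi$ is represented by the closed forms
$\dlog(x_b/x_a)$. Its powers define a morphism
\[
\bigoplus_{i=0}^{r-1}\Omega^\star_W[-2i]\longrightarrow
R\pi_*\Omega^\star_{W'},
\]
which we claim is an isomorphism. Filter both sides by the degree in the
differentials of $W$. It then suffices to know that $R^q\pi_*\Omega^m_{W'/W}$
is free on $\xi^q$ for $0\leq m=q<r$, and zero otherwise. This is the Hodge
cohomology of algebraic projective space. It applies here because
analytification preserves the coherent cohomology of a proper scheme over an
affinoid algebra \cite{K}.
\end{proof}

\subsection{Construction of the $c_i$}

For $T$ proper we follow Grothendieck \cite{G}, as \cite{P} does. The classes
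$c_i(\cE)\in H^{2i}_\rig(T/K)$ are determined by $c_0=1$, $c_i=0$ for $i>r$,
and
\[
\sum_{i=0}^r(-1)^ic_i(\cE)\,\xi^{r-i}=0.
\]
They are functorial by uniqueness, and for $r=1$ we recover $c_1$. Write
$c=\sum_ic_i$.

Suppose that $\cE=\cL_1\oplus\dots\oplus\cL_r$ with $\cL_a$ invertible. The
opens on which $\cL_a\to\cO(1)$ is an isomorphism cover $\PP(\cE)$. So
\eqref{vanish} gives $\prod_a(\xi-c_1(\cL_a))=0$, that is,
\begin{equation}\label{split}
c(\cL_1\oplus\dots\oplus\cL_r)=\prod_a\bigl(1+c_1(\cL_a)\bigr).
\end{equation}

\begin{prop}
The classes $c_i$ extend uniquely to functorial classes on all varieties.
\end{prop}

\begin{proof}
In the proof of Theorem \ref{main}, let the sheaves have rank $r$. Take for $P$
the Grassmannian of rank $r$ quotients of $\cM_1\oplus\cM_2$, and for $\xi$ the
class $c_i$ of the universal quotient. The same formulas define $\sigma_l$ and
$h$, and prove the theorem for $c_i$. Conclude as in Corollary \ref{cone}.
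\end{proof}

By uniqueness, these are the classes of \cite[\S4.4]{P}.

\subsection{Additivity}

\begin{theo}
If $0\to\cE'\to\cE\to\cE''\to0$ is an exact sequence of locally free sheaves on
a variety $X$, then $c(\cE)=c(\cE')\,c(\cE'')$.
\end{theo}

\begin{proof}
We use the standard deformation to the split sequence (see \cite{BGS}). On
$X\times\PP^1_k$, consider the cokernel of
\[
\cE'\longrightarrow\cE\oplus\cE'(1),\qquad v\longmapsto(v,x_1v).
\]
It is an extension of $\cE''$ by $\cE'(1)$, hence locally free. It restricts to
$\cE'\oplus\cE''$ at $0$ and to $\cE$ at $\infty$. Lemma \ref{line} gives
$c(\cE)=c(\cE'\oplus\cE'')$. The same holds after adding a fixed direct summand
to $\cE'$ and $\cE$. By induction, a sheaf filtered by subbundles has the same
classes as its associated graded sheaf.

It remains to compute $c(\cE'\oplus\cE'')$. Both summands come from a single
proper variety, so we may assume that $X$ is proper. Pull-back to a tower of
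projective bundles is injective by Proposition \ref{pb}, so we may also assume
that $\cE'$ and $\cE''$ have complete flags. Now pass to the graded sheaves and
apply \eqref{split}.
\end{proof}

\subsection{Action of Frobenius}

Suppose that $\cV$ is given a lift of the Frobenius of $k$. The absolute
Frobenius $F$ of $X$ then induces a semilinear endomorphism $\Phi$ of
$H^*_\rig(X/K)$.

\begin{prop}
For every locally free sheaf $\cE$ on $X$, one has
$\Phi(c_i(\cE))=p^ic_i(\cE)$.
\end{prop}

\begin{proof}
As above, we reduce to the case where $X$ is proper and $\cE$ has a complete
flag. Additivity then reduces us to $c_1$ of an invertible sheaf $\cL$. The map
$\Phi$ is extension of scalars followed by pull-back along the relative
Frobenius. The cocycle $c(\wt u)$ commutes with extension of scalars, so
\[
\Phi(c_1(\cL))=c_1(F^*\cL)=c_1(\cL^{\otimes p})=p\,c_1(\cL).\qedhere
\]
\end{proof}

\end{document}
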